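\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{problem*}{Problem}

\title{The Maximum Clustering Coefficient of a Sparse Connected Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the structure of the connected graphs with $n$ vertices and $m$ edges that maximize the clustering coefficient, for $n$ large and $\frac32n+6\le m\le\delta n^2$, where $\delta>0$ is an absolute constant. Every maximizer is either a union of cliques sharing one vertex, or a collection of cliques joined by bridges to one vertex of a further clique. The transition between the two types occurs at $m\sim n^{3/2}/\sqrt2$. This answers a question of Watts for sparse graphs.
\end{abstract}

\section{Introduction}

The clustering coefficient $C(v)$ of a vertex $v$ is the proportion of pairs of neighbors of $v$ that are adjacent, with $C(v)=0$ if $v$ has degree one. The clustering coefficient $C(G)$ of a graph, introduced by Watts and Strogatz [7], is the average of $C(v)$ over its vertices. In his study of small-world networks, Watts [6] considered the following problem for sparse graphs. His candidate was the connected caveman graph, a ring of near-cliques.

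\begin{problem*}[Watts]
Which connected graphs with $n$ vertices and $m$ edges have the largest clustering coefficient?
\end{problem*}

Call these graphs \emph{extremal}, and let $C(n,m)$ be their clustering coefficient. Barmpoutis and Murray [1] put forward graphs made of cliques sharing a vertex as maximizers, under the convention that leaves have coefficient $1$. Koizuka and Takahashi [5] and Fukami and Takahashi [3] studied small cases and graphs that cannot be improved by moving one edge. Gentner, Heinrich, J\"ager, and Rautenbach [4] recorded the problem as open and treated its analogues for regular graphs and for subcubic graphs. In particular, they showed that a connected, non-complete, $k$-regular graph has $C(G)\le1-\frac6{k(k+1)}$ for $k\ge3$.

\medskip

Two families will matter. A \emph{windmill} consists of disjoint cliques, each of size at least $2$, and one more vertex adjacent to everything; this is the construction of [1]. A \emph{star of cliques} consists of disjoint cliques $Q_0,Q_1,\dots,Q_j$, each of size at least $3$, together with one edge from a fixed vertex of $Q_0$ to each of $Q_1,\dots,Q_j$. Throughout, we write
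$$k=\frac{2m}n,\qquad \mu=m-n+1,\qquad \eta=\mu\Big/\binom{n-1}2 .$$

\begin{theorem}
Let $m\ge\frac32n+6$.
\begin{enumerate}
\item[(a)] Fix $\gamma>0$. If $n$ is large and $m\le(\frac1{\sqrt2}-\gamma)n^{3/2}$, then $C(n,m)=1-\frac{1-\eta}n$, and the extremal graphs are exactly the windmills with $n$ vertices and $m$ edges.
\item[(b)] If $n\to\infty$ and $m=o(n^2)$, then $\displaystyle 1-C(n,m)=(1+o(1))\min\Big\{\frac1n,\frac2{k^2}\Big\}$.
\end{enumerate}
\end{theorem}

By (b), the constant $1/\sqrt2$ in (a) is best possible. Beyond it, windmills are not extremal, and the second family takes over.

\begin{theorem}
There is $\delta>0$ such that, if $n\ge1/\delta$ and $\frac32n+6\le m\le\delta n^2$, every extremal graph is a windmill or a star of cliques. Consequently, $n(1-C(n,m))$ is the smaller of $1-\eta$ and the minimum of
$$1-\binom{A-1}2\Big/\binom{A-1+j}2+\sum_{i=1}^j\frac2{a_i}$$
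over all $j\ge1$ and integers $A,a_1,\dots,a_j\ge3$ with $A+\sum_i a_i=n$ and $\binom A2+\sum_i\binom{a_i}2+j=m$.
\end{theorem}

The constant $2$ in Theorem 1(b) comes from the following count. A \emph{cherry} is an induced path on three vertices, and its \emph{center} is the middle vertex.

\begin{lemma}
In a connected graph, if $v$ is not adjacent to all other vertices, then at least $d(v)$ cherries have their center in the closed neighborhood of $v$.
\end{lemma}

We sum this over all closed neighborhoods, with suitable weights; compare Chase [2], where such a sum is used to count triangles. The lower bounds never charge anything to leaves. So Theorems 1 and 2 also hold under the convention of [1], provided windmills may use cliques of size $1$.

\medskip

When the average degree is below $3$, the clustering coefficient need not be close to $1$, and a separate argument applies.

\begin{theorem}
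If $n\ge4$ and $0\le\mu\le\frac{n-1}2$, then
$$\min\Big\{\frac{7\mu}3,\frac{n-1+4\mu}3\Big\}\le n\,C(n,m)\le\min\Big\{\frac{7\mu}3,\frac{n+4\mu}3\Big\}.$$
\end{theorem}

We do not treat dense graphs, with $m>\delta n^2$. We also leave the best clique sizes in Theorem 2 as the integer minimization stated there.

\section{Notation}

All graphs are simple and connected. We write $N(v)$ for the neighborhood of $v$, $N[v]=N(v)\cup\{v\}$, and $\Delta$ for the maximum degree. A vertex of degree $n-1$ is \emph{universal}.

Give a cherry with center $u$ the \emph{weight} $1/\binom{d(u)}2$, and let $\phi(u)$ be the total weight of the cherries with center $u$. Thus $\phi(u)=1-C(u)$ if $d(u)\ge2$, and $\phi(u)=0$ for a leaf. Put $\Phi(U)=\sum_{u\in U}\phi(u)$ and $\Phi=\Phi(G)=\Phi(V(G))$. Then $n(1-C(G))\ge\Phi$, with equality exactly when there are no leaves. As a neighborhood spans at most $m$ edges,
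\begin{equation}\label{big}
\phi(u)\ge1-\frac{2m}{(d(u)-1)^2}\qquad\text{whenever }d(u)\ge2 .
\end{equation}
We distribute $\Phi$ among the vertices in two ways. Let
$$\psi(v)=\sum_{u\in N[v]}\frac{\phi(u)}{d(u)+1},$$
and let $g(v)$ be half the total weight of the cherries having $v$ as an end. Then $\sum_v\psi(v)=\sum_vg(v)=\Phi$.

For $A\ge3$ and $b\ge0$, let
$$F_A(b)=1-\frac{(A-1)(A-2)}{(A-1+b)(A-2+b)}.$$
A star of cliques with $|Q_0|=A$ and $|Q_i|=a_i$ has no leaves and has $\Phi=F_A(j)+\sum_{i\ge1}2/a_i$. The function $F_A$ is increasing and strictly concave, with $F_A(0)=0$ and $F_A(1)=2/A$. It is therefore strictly subadditive on positive integers. For integers $b \ge 0$ we have
\begin{equation}\label{F}
F_A(b+1)-F_A(b)\le\frac2A,\qquad 0\le F_A(b)-F_{A+1}(b)=\frac{2b\,(1-F_A(b))}{(A-2)(A+b)}\le\frac{2b}{A(A-2)} .
\end{equation}

\section{Proof of Theorem 1}

\begin{proof}[Proof of Lemma 1]
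Take $x$ at distance two from $v$, and a common neighbor $u$ of $v$ and $x$. We assign a cherry to each $y\in N(v)$. If $y$ is adjacent to $x$, take $vyx$. If $y$ is adjacent to $u$ but not to $x$, take $yux$. Otherwise take $yvu$. The centers are $y$, $u$, and $v$, respectively. The vertex set of the cherry determines the case, and then determines $y$.
\end{proof}

\begin{lemma}
Let $v$ be a non-universal vertex of degree $d$, and let $D$ be the largest degree of a vertex of $N[v]$. Then
$$\psi(v)\ge\frac{2d}{D^3}\qquad\text{and}\qquad g(v)\ge\frac{\max\{1,D-d\}}{D^2}\ge\min\Big\{\frac1{4d^2},\frac1{2D}\Big\}.$$
\end{lemma}

\begin{proof}
A cherry with center $u\in N[v]$ contributes $2/(d(u)^3-d(u))\ge2/D^3$ to $\psi(v)$, so the first bound follows from Lemma 1.

The vertex $v$ is an end of some cherry, and each such cherry contributes at least $1/D^2$ to $g(v)$. If $D>d$, a neighbor of degree $D$ has at least $D-d$ neighbors outside $N[v]$, and each of them gives such a cherry. For the last inequality, consider $D\le2d$ and $D>2d$ separately.
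\end{proof}

\begin{lemma}
Let $0<\varepsilon<\frac14$ and $K\ge k$. If $G$ has no universal vertex and $\Delta\le\varepsilon^2K^2/12$, then $\Phi\ge(1-4\varepsilon)\,2n/K^2$.
\end{lemma}

\begin{proof}
Take a vertex $v$, with $d$ and $D$ as in Lemma 2. If $D\le(1+\varepsilon)d$, then $(1-\varepsilon)\psi(v)\ge(1-4\varepsilon)\,2/d^2$. Otherwise $D-d\ge\varepsilon D/2$, so $\varepsilon g(v)\ge\varepsilon^2/(2D)\ge6/K^2$. By the AM--GM inequality, $2/d^2\ge6/K^2-4d/K^3$. Hence in both cases
$$(1-\varepsilon)\psi(v)+\varepsilon g(v)\ge(1-4\varepsilon)\Big(\frac6{K^2}-\frac{4d}{K^3}\Big).$$
Sum over $v$ and use $\sum_vd(v)\le Kn$.
\end{proof}

The next lemma handles a vertex of large degree that is not universal.

\begin{lemma}
Fix $c,c'>0$. If $n$ is large, $m\le c'n^{3/2}$, and $cn\le\Delta<n-1$, then $\Phi>1-\eta$.
\end{lemma}

\begin{proof}
Suppose $\Phi\le1-\eta$, and let $z$ have degree $\Delta$. By \eqref{big}, $\phi(z)\ge\frac12$. So every other vertex has $\phi\le\frac12$, and by \eqref{big} it has degree $O(n^{3/4})$.

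Let $W$ be the set of vertices outside $N[z]$, let $w=|W|\ge1$, and let $\sigma=\sum_{v\in W}d(v)$. For $v\in W$, Lemma 2 gives $g(v)\ge\min\{1/(4d(v)^2),\Omega(n^{-3/4})\}$. Considering $d(v)\le n^{2/3}$ and $d(v)>n^{2/3}$ separately, we get
$$g(v)+\frac{d(v)}{n^2}\ge\tfrac14n^{-4/3}.$$
No cherry with center $z$ has an end in $W$, so $\Phi-\phi(z)\ge\frac14wn^{-4/3}-\sigma/n^2$.

The set $N(z)$ spans at most $m-\Delta-\sigma/2=\mu+w-\sigma/2$ edges. Also $\binom{n-1}2-\binom\Delta2\le wn$. Therefore
$$C(z)\le\eta+\frac{\mu wn}{\binom\Delta2^2}+\frac w{\binom\Delta2}-\frac\sigma{n^2}=\eta+O(wn^{-3/2})-\frac\sigma{n^2}.$$
Combining the two estimates gives $\Phi\ge1-\eta+w\big(\frac14n^{-4/3}-O(n^{-3/2})\big)>1-\eta$, a contradiction.
\end{proof}

We now turn to the constructions.

\begin{lemma}
A graph with $n\ge3$ vertices and a universal vertex has $n(1-C(G))\ge1-\eta$, with equality exactly for windmills. If $n$ is large and $\frac32n+6\le m\le n^2/20$, there is a windmill with $n$ vertices and $m$ edges.
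\end{lemma}

\begin{proof}
A universal vertex $z$ has $C(z)=\eta$. All other vertices have coefficient $1$ exactly when there are no leaves and $G-z$ has no cherry, that is, when $G$ is a windmill.

For existence we need sizes $a_i\ge2$ with $\sum a_i=n-1$ and $\sum a_i(a_i-2)=Z$, where $Z=2m-3(n-1)\ge14$. Let $b\ge2$ be maximal with $b(b-2)\le Z-14$. Then $Z'=Z-b(b-2)$ satisfies $14\le Z'<14+2b$, so $Z'=3p+8q$ for some integers $p,q\ge0$. Take one clique of size $b$, $p$ cliques of size $3$, and $q$ cliques of size $4$.

These use fewer than $3b+14\le n-1$ vertices, since $b\le n/\sqrt{10}+2$. The number of vertices used is congruent to $Z$, and hence to $n-1$, modulo $2$. Split the remaining vertices into cliques of size $2$.
\end{proof}

Given $n$ and $j$, let $m(B)$ be the number of edges of the $n$-vertex star of cliques in which $|Q_0|=B$ and the other $j$ cliques have sizes as equal as possible. Then
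\begin{equation}\label{mB}
2m(B)=B^2+\frac{(n-B)^2}j-n+O(j).
\end{equation}

\begin{lemma}
Suppose $\sqrt n\le k=o(n)$, $j\to\infty$, and $j=O(n/k)$. Suppose also that $m(B_0)\le m$ for some $B_0\ge3$. Then there is $B$ with $B_0\le B=O(\sqrt m)$ and $0\le m-m(B)<B$. For this $B$, some star of cliques with $n$ vertices and $m$ edges has
$$\Phi=\frac{2j^2}{n-B}+F_B(j)+O\Big(\frac{B+j}{k^3}\Big).$$
\end{lemma}

\begin{proof}
We have $m(B)>m$ once $B\ge\sqrt{2m}+1$. So we can choose $B\ge B_0$ with $m(B)\le m<m(B+1)$. Moving one vertex into $Q_0$ adds at most $B$ edges, so $m-m(B)<B$. By Lagrange's theorem, write $m-m(B)=t_1^2+\dots+t_4^2$.

Among $Q_1,\dots,Q_j$, pick four disjoint pairs of cliques of equal size. Change the sizes $(a,a)$ in the $i$th pair to $(a+t_i,a-t_i)$, which adds $t_i^2$ edges. The mean size is $\bar a=(n-B)/j=\Omega(k)$, while $t_i\le\sqrt B=O(k^{3/4})$ because $m\le k^3$. So the new sizes satisfy $a_i\ge\bar a/2$ and $\sum(a_i-\bar a)^2\le j+2B$. Now use the identity
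\begin{equation}\label{var}
\sum_{i=1}^j\frac2{a_i}=\frac{2j}{\bar a}+\sum_{i=1}^j\frac{2(a_i-\bar a)^2}{a_i\bar a^2},
\end{equation}
which holds for any positive numbers $a_i$ with mean $\bar a$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
(a) By Lemma 5, it suffices to show that a graph with no universal vertex has $\Phi>1-\eta$. Put $K=(\sqrt2-2\gamma)\sqrt n$, and fix $\varepsilon>0$ with $(1-4\varepsilon)2n/K^2>1$. If $\Delta\le\varepsilon^2K^2/12$, apply Lemma 3. Otherwise $\Delta=\Omega(n)$, and Lemma 4 applies.

\smallskip

(b) For the lower bound on $\Phi$, fix $0<\varepsilon<\frac14$ and put $K=\max\{k,\sqrt n\}$. If $(\Delta-1)^2\ge2m/\varepsilon$, then $\Phi\ge1-\varepsilon$ by \eqref{big}. Otherwise $\Delta=O(\sqrt m)$, which is both $o(n)$ and $o(K^2)$, so Lemma 3 applies. Either way, $\Phi\ge(1-4\varepsilon)\min\{1,2n/k^2\}$.

For the upper bound, windmills have $n(1-C(G))\le1$, so we may assume $k\ge\sqrt n$. Fix $0<\varepsilon<1$, and take $j=\lceil(1+\varepsilon)n/k\rceil$ and $B_0=\lfloor\sqrt{\varepsilon m}/2\rfloor$. By \eqref{mB},
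$$2m(B_0)\le\frac{\varepsilon m}4+\frac{2m}{1+\varepsilon}+O(j)\le2m.$$
The number $B$ from Lemma 6 is then $\Theta(\sqrt m)$, so $k=o(B)$ and $B=o(n)$. Since $F_B(j)\le2j/B$, that lemma gives a star of cliques with $\Phi=(1+o(1))(1+\varepsilon)^2\,2n/k^2$. Let $\varepsilon\to0$.
\end{proof}

\section{Proof of Theorem 2}

Suppose the theorem is false. Then there is a sequence of extremal graphs $G$, with $n\to\infty$ and $\frac32n+6\le m=o(n^2)$, none of which is a windmill or a star of cliques. All asymptotic notation refers to this sequence.

By Lemma 5, $G$ has no universal vertex and $\Phi\le1-\eta$. By Theorem 1(a), we may assume $k\ge\sqrt n$. Put $J=n/k$, so that $J\to\infty$ and $J\le k$. Theorem 1(b) gives
\begin{equation}\label{up}
\Phi\le(2+o(1))J/k .
\end{equation}

\medskip\noindent\textbf{Step 1: $\Delta=O(\sqrt m)$.}
Otherwise, along a subsequence, a vertex $z$ of degree $\Delta$ has $\phi(z)=1-o(1)$ by \eqref{big}. Then \eqref{up} forces $k=O(\sqrt n)$, and Lemma 4 gives $\Delta=o(n)$. Every other vertex has $\phi=o(1)$, and hence degree $O(n^{3/4})$. At least $n/3$ vertices outside $N[z]$ have degree at most $2k$, and each of them has $g=\Omega(1/n)$ by Lemma 2. So $\Phi-\phi(z)=\Omega(1)$, contradicting $\Phi\le1$.

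\medskip\noindent\textbf{Step 2: clusters.}
Let $\theta=10^{-5}$. Call a vertex $v$ of degree $d$ \emph{light} if $\phi(v)\le\theta/d$, $g(v)\le\theta/d$, and all its neighbors have degree at most $2d$. By Lemma 2,
\begin{equation}\label{heavy}
\phi(v)+g(v)\ge\theta/\Delta\qquad\text{for every }v\text{ that is not light.}
\end{equation}
A \emph{cluster} is the closed neighborhood $Q$ of a light vertex. A \emph{defect} of $Q$ is a non-adjacent pair inside $Q$ or an edge leaving $Q$, and $s(Q)$ is the number of defects. The bound on $\phi(v)$ allows at most $\theta d/2$ non-adjacent pairs. The bound on $g(v)$ allows at most $4\theta d$ leaving edges, and there is at least one such edge. Hence $1\le s(Q)\le5\theta|Q|$.

Distinct clusters are disjoint. Indeed, every $u\in Q$ has $|N[u]\mathbin\triangle Q|\le5\theta|Q|$. So two clusters $Q,Q'$ that meet satisfy $|Q\mathbin\triangle Q'|\le5\theta(|Q|+|Q'|)$. A vertex of $Q\setminus Q'$ would then send more than $|Q'|/2$ edges into $Q'$, which is impossible. The same holds with $Q$ and $Q'$ exchanged.

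Let $a=|Q|$ and $s=s(Q)$. A non-adjacent pair $y,y'\in Q$ gives at least $a-1-s$ cherries $yuy'$ with $u\in Q$. A leaving edge $ux$, with $u\in Q$, gives at least $a-s$ cherries $yux$ with $y\in Q$. All these cherries are distinct, and each has weight at least $2/(a+s)^2$. So
\begin{equation}\label{defect}
\text{each defect of }Q\text{ contributes at least }\frac{2(a-2s)}{(a+s)^2}\ge\frac{2-40\theta}a\text{ to }\Phi(Q).
\end{equation}

If $s=1$, then $Q$ is a clique with exactly one leaving edge, and $\Phi(Q)=2/a$. We call such a cluster \emph{pendant}. The end of its leaving edge in $Q$ is its \emph{gate}, and the other end is its \emph{anchor}. Using \eqref{defect} for $s\ge2$, every cluster satisfies
\begin{equation}\label{excess}
\Phi(Q)\ge\frac2a+(2-80\theta)\frac{s-1}a .
\end{equation}

\medskip\noindent\textbf{Step 3: the approximate structure.}
Call a vertex \emph{stray} if it lies in no cluster. Let $R$ be the set of stray vertices, and $r=|R|$. Stray vertices are not light, so \eqref{up}, \eqref{heavy}, and Step 1 give $r=O(\Delta\Phi)=O(J^{3/2})=o(n)$. Thus $\sum_Q|Q|=(1-o(1))n$. Counting edges inside clusters gives $\sum_Q|Q|^2\le(1+o(1))kn$. For all $a>0$,
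$$\frac2a=\frac{6a}{k^2}-\frac{4a^2}{k^3}+\Big(\frac2a+\frac4k\Big)\Big(1-\frac ak\Big)^2 .$$
Summing over clusters and comparing with \eqref{up} and \eqref{excess}, we obtain
\begin{equation}\label{tight}
\sum_Q(|Q|-k)^2=o(kn),\qquad\sum_Q\frac{s(Q)-1}{|Q|}=o(J/k).
\end{equation}
It follows that there are $(1+o(1))J$ clusters, and that all but $o(J)$ of them are pendant and have size $(1+o(1))k$. By \eqref{up}, the vertices outside pendant clusters therefore have total $\phi$-value $\Phi'=o(J/k)=o(1)$.

Since there are more than two clusters, an anchor lies in no pendant cluster and has degree at least $2$. A gate is adjacent to no other neighbor of its anchor. So if $p$ is the anchor of $b$ clusters, then
\begin{equation}\label{anchor}
\phi(p)\ge b/d(p).
\end{equation}
Hence $\Phi'\ge(1-o(1))J/\Delta$, which shows that $k=o(\Delta)$, and so $J=o(\Delta)$.

By \eqref{defect}, $\sum_Qs(Q)\le O(J)+(\Delta+1)\Phi'=o(\Delta)$. Let $r_0$ be the number of stray vertices with no neighbor in a cluster. For such a vertex, $\phi$ and $g$ only count cherries with center in $R$. So \eqref{heavy} gives
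\begin{equation}\label{stray}
\Phi(R)\ge\theta r_0/(2\Delta).
\end{equation}
Thus $r\le r_0+\sum_Qs(Q)=o(\Delta)$, and every stray vertex has degree $o(\Delta)$.

Let $Q_0$ be a largest cluster, of size $A$, and let the other clusters $Q_1,\dots,Q_j$ have sizes $a_1,\dots,a_j$. A vertex in a cluster has degree at most $A+o(\Delta)$, so $A=(1+o(1))\Delta$. In summary, using \eqref{tight} for the last estimate,
$$j=(1+o(1))J,\qquad j=o(A),\qquad k=o(A),\qquad A^2=o(kn).$$

Among $Q_1,\dots,Q_j$, let $\ell$ be the number of pendant clusters anchored in $Q_0$, and $\ell'$ the number anchored in $R$. Put
$$X=\sum_{i\ge1}(s(Q_i)-1),\qquad Y=s(Q_0)-\ell,\qquad T=X+Y+\ell'+r_0 .$$
Then $T=o(A)$. For $i\ge1$, connectivity implies that at most $s(Q_i)-1$ of the clusters $Q_1,\dots,Q_j$ are anchored in $Q_i$. So at most $\ell+\ell'+X$ of them are pendant, and at most $X$ are not. Hence
\begin{equation}\label{count}
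\ell+\ell'+X\ge(1-o(1))j,\qquad j-\ell\le2X+\ell',\qquad r\le r_0+\ell'+2X+Y\le2T .
\end{equation}

\medskip\noindent\textbf{Step 4: a competitor.}
Let $\bar a=(n-A-r)/j=(1+o(1))k$ be the mean of the $a_i$, and let $V=\sum_{i\ge1}(a_i-\bar a)^2$. By \eqref{tight}, $V=o(kn)$. The clusters have $O(j+T)$ defects in total, and $R$ spans at most $r^2=r\cdot o(A)$ edges. Therefore
$$2m=A^2+j\bar a^2+V-n+o((T+1)A).$$
By \eqref{mB}, $m(\lceil A/2\rceil)\le m$. Apply Lemma 6 with this $j$ and $B_0=\lceil A/2\rceil$, and let $B$ be the resulting number. We have $2m=2m(B)+O(B)$ and $j\bar a^2-(n-B)^2/j=O(k(|B-A|+r))$. Comparing the two expressions for $2m$ and dividing by $A+B$ gives
\begin{equation}\label{BA}
B-A=(1+o(1))\frac V{A+B}+O(T+1).
\end{equation}
In particular, $B\ge A-O(T+1)=(1-o(1))A$ and $B^2=(1+o(1))(A^2+V)=o(kn)$. As $n\le k^2$, both $(B+j)/k^3$ and $1/k^2$ are $o(1/A)$. By \eqref{BA},
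$$\frac{2j^2}{n-B}-\frac{2j}{\bar a}=(2+o(1))\frac{B-A-r}{k^2}\le(1+o(1))\frac V{Ak^2}+O\Big(\frac{T+1}{k^2}\Big).$$
On the other hand, \eqref{var} and $a_i\le A$ give
$$\sum_{i\ge1}\frac2{a_i}-\frac{2j}{\bar a}\ge(2-o(1))\frac V{Ak^2}.$$
The star of cliques from Lemma 6 has no leaves, and $G$ is extremal. We conclude that
\begin{equation}\label{U}
\Xi:=\Phi-\sum_{i\ge1}\frac2{a_i}\le F_B(j)+o\Big(\frac{T+1}A\Big).
\end{equation}

\medskip\noindent\textbf{Step 5: the comparison.}
We have $\Xi=\Phi(Q_0)+\sum_{i\ge1}(\Phi(Q_i)-2/a_i)+\Phi(R)$. Stray vertices have degree $o(A)$, so \eqref{anchor} gives $\Phi(R)\ge10\ell'/A$. Averaging this with \eqref{stray},
\begin{equation}\label{R}
\Phi(R)\ge\frac{5\ell'}A+\frac{\theta r_0}{5A}.
\end{equation}

Suppose first that some $a_i$ exceeds $A/10$. Then $V\ge(1-o(1))A^2/100$, so $B\ge1.004A$ and $F_B(j)\le2j/B\le1.993j/A$. By \eqref{defect}, \eqref{excess}, and \eqref{R},
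$$\Xi\ge(2-80\theta)\frac{\ell+Y+X+\ell'}A+\frac{\theta r_0}{5A}.$$
Thus $T/A=O(\Xi)$, and $\Xi\ge1.999j/A$ by \eqref{count}. This contradicts \eqref{U}.

So $a_i\le A/10$ for all $i$, and \eqref{excess} gives
$$\sum_{i\ge1}\Big(\Phi(Q_i)-\frac2{a_i}\Big)\ge\frac{19X}A .$$
Let $u\in Q_0$ be the anchor of $b_u$ clusters. It has at most $A-1+Y$ neighbors other than their gates. So the cherries with center $u$ and one of these gates as an end have total weight at least $F_{A+Y}(b_u)$. By subadditivity, these weights sum over $u$ to at least $F_{A+Y}(\ell)$. The cherries that \eqref{defect} provides for the other $Y$ defects of $Q_0$ have none of these gates as an end. Using \eqref{F} and \eqref{count},
$$\Phi(Q_0)\ge F_{A+Y}(\ell)+\frac YA\ge F_A(j)-\frac{4X+2\ell'}A+(1-o(1))\frac YA .$$
Adding the last two displays to \eqref{R} gives $\Xi\ge F_A(j)+\theta T/(5A)$.

On the other hand, $B\ge A-O(T+1)$ and $j=o(A)$. So \eqref{F} and \eqref{U} give $\Xi\le F_A(j)+o((T+1)/A)$. Hence $T=0$ for large $n$.

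By \eqref{count}, there are then no stray vertices, $Q_0$ is a clique, and $Q_1,\dots,Q_j$ are pendant and anchored in $Q_0$. Thus $\Xi=\sum_{u\in Q_0}F_A(b_u)$. Moving all the bridges to one vertex of $Q_0$ preserves $n$ and $m$. Since $F_A$ is strictly subadditive and $G$ is extremal, there is only one anchor. So $G$ is a star of cliques, a contradiction.

The formula in Theorem 2 now follows from Lemma 5 and the value of $\Phi$ on a star of cliques. \qed

\section{Proof of Theorem 3}

For the lower bound, let $p=\min\{\mu,n-1-2\mu\}$. Take a vertex $z$, $p$ disjoint triangles each joined to $z$ by one edge, and $\mu-p$ triangles meeting only in $z$. Attach the remaining $n-1-2\mu-p$ vertices to $z$ as leaves. This graph has $m$ edges, and $\sum_vC(v)\ge\frac73p+2(\mu-p)=2\mu+\frac p3$, as required.

For the upper bound, consider the subgraph formed by the edges that lie in triangles. Let $H$ be one of its components, with $h$ vertices and cycle rank $\mu_H=e(H)-h+1$. These components are disjoint, so $\sum_H\mu_H\le\mu$, and vertices outside them have coefficient $0$. It thus suffices to show that
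$$\sum_{v\in H}C(v)\le\min\Big\{\frac{7\mu_H}3,\frac{h+4\mu_H}3\Big\}.$$
This is clear if $h\le2\mu_H$, since the left side is at most $h$.

Now build $H$ one triangle at a time, with each triangle after the first meeting an earlier one. A step that adds an edge raises the cycle rank by at least one and adds at most two vertices. So $h\le2\mu_H+1$, with equality only if every block of $H$ is a triangle.

In the equality case, some vertex of $H$ has coefficient at most $\frac13$. Indeed, if $\mu_H\ge2$, some vertex lies in exactly $t\ge2$ triangles and has degree at least $2t$, so its coefficient is at most $\frac1{2t-1}$. If $\mu_H=1$, then since $n\ge4$, some vertex lies in exactly one triangle and has degree at least $3$. Hence
$$\sum_{v\in H}C(v)\le h-\frac23=\frac{h+4\mu_H}3=2\mu_H+\frac13\le\frac{7\mu_H}3 .$$
This completes the proof. \qed

\end{document}
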